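# Two-body bound states at negative scattering length under Raman-induced two-dimensional spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three Raman beams can generate a two-dimensional spin-orbit coupling (SOC) for fermions in the continuum. The numerical study of Yang, Wu, Yi and Zhang found that this SOC always moves the two-body binding threshold to a positive inverse scattering length. Here we treat the sign analytically and show that positivity is not a general property of the scheme. At weak Raman coupling the sign is governed by the triangle formed by the three wave vectors. We prove positivity in this regime for the configuration studied previously, in which the interacting states are driven by counter-propagating beams. That configuration is marginal. Bound states appear at negative scattering length after an arbitrarily small tilt of the beams, and also with the original beams if the interacting states are driven by orthogonal ones. When two beams are nearly parallel, even the ground dimer is stable at negative scattering length. With a fourth internal state the threshold can be found exactly, and at a critical Rabi frequency any attraction binds.

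## I. Introduction

Synthetic spin-orbit coupling (SOC) reshapes the dispersion of ultracold atoms and so changes the way they pair. One-dimensional (1D) SOC was realized with two Raman-coupled states [1,2]. A two-dimensional (2D) SOC for fermions in the continuum was later obtained with three states and three beams [3,4].

The simplest measure of the effect on pairing is the two-body threshold. Two atoms with scattering length $a$ and center-of-mass (CoM) momentum $\mathbf K$ bind when $1/a>C_{\rm th}(\mathbf K)$, and $C_{\rm th}=0$ in free space. An ideal Rashba coupling gives $C_{\rm th}=-\infty$ at $\mathbf K=0$ [5,6], and optical lattices also support dimers at $a<0$ [7]. Raman-induced SOC has been found to act in the opposite direction. In the 1D case, theory [8,9] and experiment [10] give a positive shift. For the three-state 2D scheme, Yang, Wu, Yi and Zhang [11] solved the exact bound-state equation numerically and obtained $C_{\rm th}>0$ in every case. They concluded that this SOC shrinks the stability region of the dimer. We know of neither a proof nor a counterexample. The scheme can approach the Rashba model at large intensity [12,13], but this does not decide the question, because the contact interaction also acts on the bright state that is discarded in that limit.

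In this work we derive a criterion for the sign of $C_{\rm th}$ at weak Raman coupling, for arbitrary non-collinear wave vectors. It proves the numerical finding of Ref. [11] in this regime. It also shows that the finding fails under an arbitrarily small tilt of the beams, or under a change of the interacting pair with the beams left as they are. In addition, we obtain two results that do not rely on the weak-coupling expansion. The three-state scheme can have a stable ground dimer at $a<0$, and a four-state variant has $C_{\rm th}=-\infty$ at finite laser intensity.

Section II sets up the problem, Sec. III treats the threshold, and Sec. IV treats the ground bound state. Section V is a summary. The derivations, all analytic, are in the appendices.

## II. Calculation of the two-body bound state

We use the model of Ref. [11], with $\hbar=m=1$ and general beam directions. Each fermion has internal states $\alpha,\beta,\gamma$ and the Hamiltonian

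$$
H_{\rm 1b}(\mathbf p)=\sum_\xi\Big[\frac{(\mathbf p-\mathbf k_\xi)^2}{2}+\delta_\xi\Big]|\xi\rangle\langle\xi|-\sum_{\xi\ne\eta}\frac{\Omega_{\xi\eta}}{2}|\xi\rangle\langle\eta| . \tag{1}
$$

The tips of the three $\mathbf k_\xi$ form a non-degenerate triangle in the $x$-$y$ plane. A useful family is

$$
\mathbf k_{\alpha,\beta}=k_r(-\cos\phi\,\mathbf e_x\pm\sin\phi\,\mathbf e_y),\qquad \mathbf k_\gamma=k_r\mathbf e_x , \tag{2}
$$

for which the angle at the vertex $\gamma$ is $\phi$. Reference [11] has $\phi=\pi/2$. We write $E_r=k_r^2/2$.

The contact interaction acts in the state $|S\rangle=(|\alpha\beta\rangle-|\beta\alpha\rangle)/\sqrt2$. Let

$$h(\mathbf k)=H_{\rm 1b}(\mathbf K/2+\mathbf k)\otimes1+1\otimes H_{\rm 1b}(\mathbf K/2-\mathbf k)-E .$$

A bound state of energy $E$ below the continuum edge $E_{\rm th}(\mathbf K)$ satisfies [11]

$$
\frac1a=F(E,\mathbf K)\equiv\frac1{2\pi^2}\int d\mathbf k\,\Big[\frac1{k^2}-\langle S|h(\mathbf k)^{-1}|S\rangle\Big]. \tag{3}
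$$

The integrand is $O(k^{-4})$ at large $k$, and $F$ decreases from $+\infty$ as $E$ increases. With $E_{\rm th}^{\rm min}=\min_{\mathbf K}E_{\rm th}(\mathbf K)$, the two thresholds of Ref. [11] are therefore

$$
C_{\rm th}(\mathbf K)=F(E_{\rm th}(\mathbf K),\mathbf K),\qquad D_{\rm th}=\inf_{\mathbf K}F(E_{\rm th}^{\rm min},\mathbf K). \tag{4}
$$

For $1/a>D_{\rm th}$, a dimer lies below every scattering state.

Setting $\mathbf c_{\xi\eta}=(\mathbf k_\xi-\mathbf k_\eta)/2$, we have

$$
h=\sum_{\xi,\eta}(k^2-2\mathbf k\cdot\mathbf c_{\xi\eta})|\xi\eta\rangle\langle\xi\eta|+M\otimes1+1\otimes M . \tag{5}
$$

The Hermitian $3\times3$ matrix $M$ has diagonal entries

$$\mu_\xi=(\mathbf K-2\mathbf k_\xi)^2/8+\delta_\xi-E/2$$

and off-diagonal entries

$$x=M_{\alpha\gamma}=-\tfrac12\Omega_{\alpha\gamma},\qquad y=M_{\beta\gamma}=-\tfrac12\Omega_{\beta\gamma},\qquad z=M_{\alpha\beta}=-\tfrac12\Omega_{\alpha\beta}.$$

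For any detunings, all values of the $\mu_\xi$ are reached by varying $(K_x,K_y,E)$. Without Raman coupling, the channel $\xi\eta$ has the propagator and gap

$$
D_{\xi\eta}=\frac1{(\mathbf k-\mathbf c_{\xi\eta})^2+E_{\xi\eta}},\qquad E_{\xi\eta}=\mu_\xi+\mu_\eta-c_{\xi\eta}^2 . \tag{6}
$$

## III. Threshold of the two-body bound state

### A. Weak Raman coupling

At second order every Raman coupling raises the threshold. However, the contribution of $x$ vanishes together with the gap of the channel $\gamma\beta$, and that of $y$ vanishes together with the gap of $\alpha\gamma$. The decisive point is therefore $E_{\alpha\beta}=E_{\alpha\gamma}=E_{\gamma\beta}=0$, where

$$
E_{\xi\xi}=2\,\mathbf c_{\xi\eta}\cdot\mathbf c_{\xi\eta'} \tag{7}
$$

and $\eta,\eta'$ are the other two states. This point lies at the bottom of the continuum only if the triangle has no obtuse angle.

We abbreviate

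$$P=D_{\alpha\beta},\quad U=D_{\alpha\gamma},\quad V=D_{\gamma\beta},\quad A=D_{\alpha\alpha},\quad B=D_{\beta\beta},\quad G=D_{\gamma\gamma},$$

and let a bar denote $\mathbf k\to-\mathbf k$. Let $\langle f\rangle$ be $\pi^{-3}$ times the Hadamard finite part of $\int f\,d\mathbf k$ (Appendix A). At the point (7) we define a concave quadratic polynomial $Q(\zeta)=Q_d(\zeta)-Q_e(\zeta)$, with direct and exchange parts

$$
Q_d=\big\langle 2P^3UV+GP^2(U+V)^2+AP^2(U-\zeta)^2+BP^2(V-\zeta)^2\big\rangle, \tag{8}
$$

$$
\begin{aligned}
Q_e=\big\langle P\bar P\,[\,&G(U+V)(\bar U+\bar V)+A(U-\zeta)(\bar U-\zeta)\\
&+B(V-\zeta)(\bar V-\zeta)-\zeta(U\bar V+\bar UV)\,]\big\rangle .
\end{aligned} \tag{9}
$$

It depends only on the triangle. In Appendix B we prove the following criterion.

**(i) Positive threshold.** Suppose that the triangle is obtuse, or has a right angle at $\gamma$, or has $\max_\zeta Q<0$. For any bounded range of detunings and CoM momenta there is a constant $g>0$ such that, for all sufficiently small complex Rabi frequencies,

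$$
C_{\rm th}(\mathbf K)\ge g\,\big(|z|^2+|xy|^2\big). \tag{10}
$$

In particular, $C_{\rm th}>0$ whenever at least two couplings are nonzero.

**(ii) Negative threshold.** Suppose that the triangle is acute or has a right angle at $\alpha$ or $\beta$, and that $Q(\zeta)>0$ for some real $\zeta$. Take $x,y$ real, small and nonzero, with $z=\zeta xy$. For a right angle at $\beta$ (at $\alpha$), take $|y/x|$ ($|x/y|$) below a suitable constant. Then for any detunings there is a CoM momentum at which

$$
C_{\rm th}=-\frac\pi2\,Q(\zeta)\,x^2y^2\,[1+o(1)]<0 . \tag{11}
$$

Only the borderline case $\max_\zeta Q=0$ is left undecided.

### B. The experimental beams

The beams of Refs. [3,4] form a right isosceles triangle, so there are two inequivalent choices of the interacting pair. In configuration I, that of Ref. [11], the right angle is at $\gamma$. In configuration II it is at $\beta$, so that $\mathbf k_\alpha=-\mathbf k_\gamma=k_r\mathbf e_y$ and $\mathbf k_\beta=k_r\mathbf e_x$. With momenta in units of $k_r/\sqrt2$, and hence energies in units of $E_r$, Appendix C gives

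$$
Q_{\rm I}(0)\ge\frac1{\sqrt{10}}-\frac1{36}>0.28,\qquad Q_{\rm II}(1/2)>0.06 . \tag{12}
$$

This has three consequences.

First, configuration I falls under (i), so the positivity found in Ref. [11] holds at weak coupling. The reason is not the sign of $Q$, which favors binding. The Raman coupling pushes the channel $\gamma\gamma$, which is exactly degenerate for a right angle, below the other three.

Second, an arbitrarily small tilt removes this protection. The coefficient $Q$ is continuous on non-obtuse triangles. Hence for every $\phi<\pi/2$ sufficiently close to $\pi/2$, and for $\Omega_{\alpha\beta}=0$,

$$
\min_{\mathbf K}C_{\rm th}<-0.019\,k_r\,\frac{\Omega_{\alpha\gamma}^2\Omega_{\beta\gamma}^2}{E_r^4} \tag{13}
$$

once the two remaining Rabi frequencies are small enough. How small they must be depends on the tilt.

Third, no tilt is needed in configuration II. For small real Rabi frequencies with $0<|\Omega_{\beta\gamma}|\le|\Omega_{\alpha\gamma}|/2$ and $\Omega_{\alpha\beta}=-\Omega_{\alpha\gamma}\Omega_{\beta\gamma}/(4E_r)$,

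$$
\min_{\mathbf K}C_{\rm th}<-0.004\,k_r\,\frac{\Omega_{\alpha\gamma}^2\Omega_{\beta\gamma}^2}{E_r^4}. \tag{14}
$$

Thus the experimental beam geometry itself supports bound states at $a<0$. By Eq. (A1), $C_{\rm th}$ is continuous there, so the negative sign persists on an open set of parameters.

### C. An exactly solvable four-state scheme

The effect becomes large when the two transitions do not share the state $\gamma$. Keep the beams of configuration I and add a state $\gamma'$ with $\mathbf k_{\gamma'}=\mathbf k_\gamma$. Let the only couplings be $\Omega_{\alpha\gamma}=\Omega_{\beta\gamma'}=\Omega$. The interaction then acts only in the conserved sector with one atom in each Raman doublet.

Choose $\mathbf K$ so that the four bare channels of this sector have equal gaps. For $0<\Omega\le E_r$, Appendix D gives the exact threshold

$$
C_{\rm th}=-\frac{k_r}{2\sqrt{2\pi}}\int_0^\infty\frac{[1-p(\tau)]^2}{\tau^{3/2}}\,d\tau , \tag{15}
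$$

$$
p(\tau)=\frac12\sqrt{\frac\tau\pi}\sum_\pm\int_{-\infty}^\infty dt\,e^{-\tau(\sqrt{t^2+x^2}\pm1/2)^2},\qquad |x|=\frac{\Omega}{2E_r}. \tag{16}
$$

The threshold is strictly negative throughout this range. At $\Omega=E_r$ the relative dispersion is quartic in both in-plane directions, $p$ grows as $\tau^{1/4}$, and $C_{\rm th}=-\infty$. Any attraction then binds, although the dispersion has an isolated minimum and no Rashba ring.

## IV. The ground two-body bound state

A bound state at fixed $\mathbf K$ may lie above scattering states of other CoM momenta, and can then decay in collisions [11]. We now show that the three-state scheme can also have $D_{\rm th}<0$.

Take the beams (2) with small $\phi$. Put $L=k_r(1+\cos\phi)$ and $w=k_r\sin\phi$, and define $\theta\in(0,\pi/2)$ and $v$ by

$$
v=\tfrac12L\sin^2\theta=w\cos\theta . \tag{17}
$$

For $w=L$ this is the familiar Rashba condition $\cos\theta=\sqrt2-1$ of the tripod scheme [12]. Let $|\pm\rangle=(|\alpha\rangle\pm|\beta\rangle)/\sqrt2$, let $|b\rangle=\sin\theta|+\rangle+\cos\theta|\gamma\rangle$, and let $\mathbf p_0=(\mathbf k_\alpha+\mathbf k_\beta)/2+v\mathbf e_x$. We choose

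$$
\Omega_{\xi\eta}=-2L^2\langle\xi|b\rangle\langle b|\eta\rangle,\qquad
\delta_\xi=L^2|\langle\xi|b\rangle|^2+\tfrac12\big[v^2-(\mathbf k_\xi-\mathbf p_0)^2\big]. \tag{18}
$$

Appendix E shows that, as $\phi\to0$,

$$
D_{\rm th}\le-\tfrac12\,k_r\phi\,\ln\frac1\phi+O(k_r\phi). \tag{19}
$$

For all sufficiently small $\phi$, the ground dimer therefore remains stable through the Feshbach resonance and over an interval on its $a<0$ side. The width of this interval in $1/a$ exceeds any fixed multiple of $|\mathbf k_\alpha-\mathbf k_\beta|$ as $\phi\to0$.

The bound reflects a competition. The weight of $|S\rangle$ outside the two dark states is only $O(\phi)$, and it raises the threshold by at most $O(k_r\phi)$. The dark states form a Rashba ring of radius $v\simeq k_r\phi$ whose corrugation is at most of relative size $\phi$. This ring produces the logarithm, which wins. Strong lasers are not needed, since all Rabi frequencies in Eq. (18) are $O(E_r\sqrt\phi)$.

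## V. Summary

Raman-induced 2D SOC does not in general hinder two-body binding. At weak coupling the sign of the threshold follows from the wave-vector triangle and the coefficient $Q$. The configuration of Ref. [11] has a positive threshold in this regime, but it borders on geometries with a negative one. The same beams give a negative threshold for the other choice of interacting pair. Nearly parallel beams give a stable ground dimer at $a<0$, and a fourth state allows binding at arbitrarily weak attraction.

The shifts guaranteed for three states are small compared with $k_r$, and we have not optimized them. We have also not determined the sign in configuration I at arbitrary Rabi frequencies. Our results do not contradict the numerical data of Ref. [11], and that question remains open.

## Appendix A: Expansion near zero Raman coupling

Let $M_0$ be diagonal with $\min E_{\xi\eta}=0$, and let $J$ be the set of channels with zero gap. Their centers $\mathbf c_j$ are distinct. Indeed, the triangle is non-degenerate, and $\mu_\xi+\mu_\eta\ge c_{\xi\eta}^2$ allows at most one $E_{\xi\xi}$ to vanish.

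For $M$ near $M_0$ and $\mathbf k$ near $\mathbf c_j$, the matrix $h$ therefore has one simple low eigenvalue, with eigenvector $\chi_j$ and a non-degenerate minimum $e_j(M)$. The rest of the spectrum is uniformly positive. Thus $h\ge0$ exactly when all $e_j\ge0$, and $E=E_{\rm th}$ when the smallest $e_j$ is zero.

The analytic Morse lemma gives coordinates $\mathbf s$ in which the eigenvalue is $e_j+s^2$. The region $s<s_0$ of this band contributes

$$-\frac2\pi\int_0^{s_0}\frac{\omega_j(s^2)\,s^2\,ds}{s^2+e_j}$$

to $F$. Here $\omega_j$ is the angular average of the Jacobian times $|\langle\chi_j|S\rangle|^2$, and it is analytic in $s^2$ and $M$. The quotient $[\omega_j(s^2)-\omega_j(-e_j)]/(s^2+e_j)$ is analytic, and

$$\int_0^{s_0}\frac{s^2ds}{s^2+e}=s_0+\sqrt e\,\arctan\frac{\sqrt e}{s_0}-\frac\pi2\sqrt e .$$

Only the last term is non-analytic in $e$. Hence

$$
F=R(M)+\sum_{j\in J}W_j(M)\sqrt{e_j(M)},\qquad W_j=\omega_j(-e_j), \tag{A1}
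$$

where $R$, $W_j$ and $e_j$ are real analytic near $M_0$.

To find the Taylor series of $R$, replace $h$ by $h+\kappa^2$. For $\kappa>0$ the Born series in $M-M_0$ converges. In Eq. (A1), the Taylor coefficients of $W_j\sqrt{e_j+\kappa^2}$ contain only odd powers of $\kappa$. Each Taylor coefficient of $R$ is therefore the $\kappa^0$ term of the corresponding Born integral.

We denote $\pi^{-3}$ times this term by $\langle\cdot\rangle$, so that a Born term $f$ of $\langle S|h^{-1}|S\rangle$ contributes $-(\pi/2)\langle f\rangle$ to $R$. Near a pole, the Taylor polynomial of the smooth factor produces only odd powers of $\kappa$ at leading orders. Consequently $\langle f\rangle$ is the Hadamard finite part, in which $|\mathbf k-\mathbf c|^{-2n}$ is the distribution defined by analytic continuation in $n$ [14]. For integrable $f$ it is the ordinary integral divided by $\pi^3$.

Let $D_i$ be gapless propagators whose centers are separated by distances $r_{ij}$. Let $D$ have gap $\Delta$ and a center at distance $r$ from that of $D_1$. We use the standard integrals

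$$
\langle D_1D_2\rangle=\frac1{r_{12}},\qquad
\langle D_1D\rangle=\frac2{\pi r}\arctan\frac r{\sqrt\Delta},\qquad
\langle D_1D_2D_3\rangle=\frac1{r_{12}r_{13}r_{23}} . \tag{A2}
$$

The last is the star-triangle relation [15]; it follows from the first by inversion about one center.

Higher powers follow from $D_i^{n+1}=\nabla_i^2D_i^n/[2n(2n-1)]$, where $\nabla_i$ acts on the center. Since $1/r$ is harmonic,

$$
\langle D_1^nD_2^l\rangle=0\quad(n\ge1,\ l\ge0,\ n+l\ge3),\qquad \langle D_1^2\rangle=0, \tag{A3}
$$

and similarly

$$
\langle D_1^2D\rangle=-\frac{2\sqrt\Delta}{\pi(r^2+\Delta)^2}. \tag{A4}
$$

With $\vartheta_i$ the interior angles of the triangle of centers,

$$
\begin{aligned}
\langle D_1^2D_2D_3\rangle&=\frac{\cos\vartheta_1}{r_{12}^2r_{13}^2r_{23}},\qquad
\langle D_1^3D_2D_3\rangle=\frac{3\cos^2\vartheta_1-1}{2r_{12}^3r_{13}^3r_{23}},\\
\langle D_1D_2^2D_3^2\rangle&=\frac{\cos\vartheta_1+3\cos\vartheta_2\cos\vartheta_3}{r_{12}^2r_{13}^2r_{23}^3}.
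\end{aligned} \tag{A5}
$$

## Appendix B: Proof of the criterion

**Local form of $F$.** For bounded detunings and CoM momenta, the threshold values of $M$ approach a compact set of matrices $M_0$ as the couplings vanish. It is therefore enough to prove Eq. (10) near each $M_0$. Below, $o(\cdot)$ refers to $M\to M_0$, and $g,g'$ are positive constants that may change from line to line.

If $E_{\alpha\beta}>0$ at $M_0$, Eq. (A1) gives $F\to\sqrt{E_{\alpha\beta}}>0$. We may thus assume $E_{\alpha\beta}=0$. Then $W_{\alpha\beta}\to1/2$, and $R$ vanishes identically at zero coupling.

The functions in Eq. (A1) are invariant under rephasing of the internal states and under complex conjugation of $M$. They are therefore power series in the $\mu_\xi$, in $|x|^2,|y|^2,|z|^2$, and in $T={\rm Re}(xy^*z^*)$. Put $N=|z|^2+|xy|^2$, so that $|T|\le N/2$. Then

$$
R=R\big|_{y=z=0}+R\big|_{x=z=0}+r_1|z|^2+r_2T+r_3|xy|^2+o(N). \tag{B1}
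$$

The second Born term gives $r_1=(\pi/2)\langle(A+B)(P\bar P-P^2)\rangle$, which is positive by Eq. (A4).

For $y=z=0$, the direct Born terms are products of powers of $P$ and $V$, and there are no exchange terms. There are two cases.

- If $E_{\gamma\beta}>0$, Eq. (A4) gives $R|_{y=z=0}\ge g|x|^2$.
- If $E_{\gamma\beta}=0$, every Taylor coefficient vanishes by Eq. (A3), so $R|_{y=z=0}\equiv0$. The weight $W_{\gamma\beta}$ vanishes for $x=z=0$, and first-order perturbation theory gives $W_{\gamma\beta}=[1/(2c_{\alpha\gamma}^4)+o(1)]|x|^2+O(N)$.

The same statements hold with $x,\gamma\beta$ replaced by $y,\alpha\gamma$. A channel $\xi\xi$ is decoupled from $|S\rangle$ both for $y=z=0$ and for $x=z=0$, so $W_{\xi\xi}=O(N)$. Since $\sqrt{e_j}=o(1)$, we obtain

$$
F\ge g\big(\sigma_1|x|^2+\sigma_2|y|^2\big)+r_1|z|^2+r_2T+r_3|xy|^2+o(N). \tag{B2}
$$

Here $\sigma_1=1$ if $E_{\gamma\beta}>0$, and $\sigma_1=\sqrt{e_{\gamma\beta}}$ otherwise. The factor $\sigma_2$ is defined in the same way for $\alpha\gamma$.

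**The triply degenerate point.** At the point (7), the coefficients $r_i$ are sums over paths that start at $\alpha\beta$. Direct paths return to $\alpha\beta$. Exchange paths end at $\beta\alpha$ and carry an extra minus sign.

- The terms $x^2y^2$ come from four-step paths whose midpoint is $\alpha\beta$, $\gamma\gamma$, $\alpha\alpha$ or $\beta\beta$.
- The terms $z^2$ come from two-step paths through $\alpha\alpha$ or $\beta\beta$.
- The terms $xyz$ come from three-step paths through $\alpha\alpha$ or $\beta\beta$, and from the exchange paths $\alpha\beta\to\alpha\gamma\to\beta\gamma\to\beta\alpha$ and $\alpha\beta\to\gamma\beta\to\gamma\alpha\to\beta\alpha$.

A path with $n$ steps has the factor $(-1)^n$ and one propagator for each channel visited. Adding them gives Eqs. (8) and (9):

$$
r_1\zeta^2+r_2\zeta+r_3=-\frac\pi2\,Q(\zeta). \tag{B3}
$$

If the triangle has a right angle at $\xi$, the channel $\xi\xi$ also belongs to $J$. For every channel, second-order perturbation theory gives

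$$
e_{\xi\eta}=\mu_\xi+\mu_\eta-c_{\xi\eta}^2-\sum_{\lambda\ne\xi}\frac{|M_{\xi\lambda}|^2}{c_{\xi\lambda}^2+E_{\lambda\eta}}-\sum_{\lambda\ne\eta}\frac{|M_{\eta\lambda}|^2}{c_{\eta\lambda}^2+E_{\xi\lambda}}+\cdots .
$$

In the following combination the zeroth-order terms cancel by the Pythagorean theorem:

$$
e_{\xi\xi}+e_{\eta\eta'}-e_{\xi\eta}-e_{\xi\eta'}
=\nu|M_{\eta\eta'}|^2-\frac{2|M_{\xi\eta}|^2}{3c_{\xi\eta}^2}-\frac{2|M_{\xi\eta'}|^2}{3c_{\xi\eta'}^2}+o(|x|^2+|y|^2+|z|^2), \tag{B4}
$$

where

$$\nu=\frac2{c_{\eta\eta'}^2}-\frac1{c_{\eta\eta'}^2+2c_{\xi\eta}^2}-\frac1{c_{\eta\eta'}^2+2c_{\xi\eta'}^2}>0 .$$

**Statement (i).** The terms with $r_i$ in Eq. (B2) sum to at least $r_1|z|^2/2-g'|xy|^2$. Equation (10) therefore holds whenever $|xy|^2$ is negligible compared with $|z|^2+\sigma_1|x|^2+\sigma_2|y|^2$. This is automatic if $\sigma_1=1$ or $\sigma_2=1$, so only the point (7) remains.

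For an obtuse triangle that point does not occur. If $\max Q<0$, the terms with $r_i$ are at least $gN$ by Eq. (B3). For a right angle at $\gamma$, Eq. (B4) and $e_{\gamma\gamma},e_{\alpha\beta}\ge0$ give

$$\sigma_1^2+\sigma_2^2+g'|z|^2\ge g(|x|^2+|y|^2).$$

Hence one of $\sigma_1,\sigma_2,|z|$ is at least a constant times $(|x|^2+|y|^2)^{1/2}$. In each case $|xy|^2$ is negligible, which proves (i).

**Statement (ii).** By the implicit function theorem, we can choose the three $\mu_\xi$ so that $e_{\alpha\beta}=e_{\alpha\gamma}=e_{\gamma\beta}=0$. For an acute triangle this already places $E$ at the continuum edge.

For a right angle at $\beta$, Eq. (B4) gives

$$e_{\beta\beta}=\nu x^2-\frac{2y^2}{3c_{\beta\gamma}^2}+o(x^2),$$

which is positive for small $|y/x|$. In configuration II it equals $x^2/2-2y^2/3+o(x^2)$, so $|y/x|\le1/2$ suffices. A right angle at $\alpha$ is treated in the same way.

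The only possible square-root term in Eq. (A1) is now $W_{\xi\xi}\sqrt{e_{\xi\xi}}=o(N)$. The first two terms of Eq. (B1) vanish. Equations (B1) and (B3) then give Eq. (11).

Finally, the finite parts in $Q$ are taken at the six distinct points $\pm\mathbf c_{\alpha\beta},\pm\mathbf c_{\alpha\gamma},\pm\mathbf c_{\gamma\beta}$, while $A,B,G\le1/k^2$ are integrable at the origin. Dominated convergence shows that $Q$ is continuous up to right triangles.

## Appendix C: Derivation of Eq. (12)

At the point (7) we have $1/U+1/V=1/P+1/G$. Using this identity twice gives

$$
2P^3UV+GP^2(U+V)^2=\Sigma+GU^2V^2, \tag{C1}
$$

where

$$\Sigma=2P^3UV+P^2U^2V+P^2UV^2+PU^2V^2 .$$

The four terms of $\langle\Sigma\rangle$ follow from Eq. (A5).

**Direct terms with a gapped propagator.** Let $D_1=1/X$ and $D_2=1/Y$ be gapless, let $D$ be gapped, and let $f$ be a polynomial of degree at most two in $\mathbf k$. Choose $\lambda$, affine in $X-Y$, equal to $fD$ at both centers. Then $D(f-\lambda/D)^2/(XY)^2$ is nonnegative and integrable, so

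$$
\Big\langle\frac{Df^2}{X^2Y^2}\Big\rangle\ge\Big\langle\frac{2f\lambda-\lambda^2/D}{X^2Y^2}\Big\rangle . \tag{C2}
$$

After averaging about the axis through the two centers, the numerator on the right is a polynomial in $X$ and $Y$. Only its $XY$ coefficient contributes, multiplied by $1/r_{12}$. The terms $1,X,Y$ vanish by Eq. (A3). The remaining terms are polynomials over a power of a single $X$ or $Y$, and these have no finite part, at the pole or at infinity.

We need three cases, in the coordinates given below.

| Integral | $X,\ Y$ | $f$ | $\lambda$ | Averaged $1/D$ | Lower bound |
|---|---|---|---|---|---|
| I: $\langle AP^2U^2\rangle$ | $1/P,\ 1/U$ | $1$ | $(7+X-Y)/24$ | $Y+3$ | $-1/72$ |
| II: $\langle AP^2(U-\frac12)^2\rangle$ | $1/P,\ 1/U$ | $1-Y/2$ | $(5+X-Y)/24$ | $X+3$ | $-1/72$ |
| II: $\langle GU^2V^2\rangle$ | $1/U,\ 1/V$ | $1$ | $(35+X-Y)/120$ | $1+(2X+3Y)/5$ | $-1/(1200\sqrt5)$ |

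**Configuration I, $\zeta=0$.** The centers of $P,U,V$ are $(1,1)$, $(1,0)$, $(0,1)$. Also $G=1/k^2$ and $A=B=1/(k^2+2)$. Equation (A5) gives

$$\langle\Sigma\rangle=\frac{-1+\frac12+\frac12+\frac34}{\sqrt2},\qquad \langle GU^2V^2\rangle=\frac3{4\sqrt2}.$$

The last two terms of Eq. (8) are equal by symmetry, so

$$
Q_d\ge\frac3{2\sqrt2}-\frac1{36}. \tag{C3}
$$

By the same symmetries,

$$Q_e=2\langle P\bar P(G+A)U\bar U\rangle+2\langle GP\bar PU\bar V\rangle .$$

We use the two identities

$$GU\bar U=\tfrac12G(U+\bar U)-U\bar U,\qquad GP\bar P=\tfrac14G(P+\bar P)-\tfrac12P\bar P .$$

Since $A\le1$, they give $Q_e\le2\langle GP\bar PU\rangle+\langle GPU\bar V\rangle$. The second identity and Eq. (A2) give $\langle GP\bar PU\rangle=1/(4\sqrt2)$. From $1/P-1/U+1/\bar V-1/G=2$ we get

$$\langle GPU\bar V\rangle=\tfrac12\langle GU\bar V-GP\bar V+GPU-PU\bar V\rangle=\frac1{\sqrt2}-\frac1{\sqrt{10}} .$$

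Thus $Q_e\le3/(2\sqrt2)-1/\sqrt{10}$. Together with Eq. (C3), this is the first bound in Eq. (12).

**Configuration II, $\zeta=1/2$.** The centers of $P,U,V$ are $(1,0)$, $(1,1)$, $(0,-1)$. Also $B=1/k^2$ and $A=G=1/(k^2+2)$. Equations (A3) and (A5) give

$$\langle\Sigma\rangle=\frac1{\sqrt{10}}\Big(\frac14-\frac3{10}-\frac14+\frac{13}{50}\Big)=-\frac1{25\sqrt{10}},$$

$$\langle BP^2(V-\tfrac12)^2\rangle=\frac3{4\sqrt2}-\frac1{2\sqrt2}=\frac1{4\sqrt2}.$$

With the table,

$$
Q_d\ge\frac1{4\sqrt2}-\frac1{25\sqrt{10}}-\frac1{1200\sqrt5}-\frac1{72}>0.1498 . \tag{C4}
$$

For the exchange part, note that

$$A(U-\tfrac12)(\bar U-\tfrac12)=(A-1)U\bar U+\tfrac14A,\qquad B(V-\tfrac12)(\bar V-\tfrac12)=-V\bar V+\tfrac14B .$$

Since $A=G\le1/2$, the square bracket in Eq. (9) is at most $(A+B)/4-V\bar V/2$. Equation (A2) gives $\langle BP\bar P\rangle=1/2$ and

$$\langle AP\bar P\rangle=\langle P\bar P\rangle-\langle AP\rangle=\frac12-\frac2\pi\arctan\frac1{\sqrt2}<0.1082 .$$

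Inversion about the center of $P$ turns $\langle P\bar PV\bar V\rangle$ into $\langle k^2D_1D_2D_3\rangle/16$, with centers $(-\frac12,0)$ and $(-\frac12,\pm\frac12)$. Here $k^2=1/D_1+1/4$ up to a term that is odd under reflection. The integral therefore equals $(1+1)/16=1/8$, and

$$
Q_e\le\frac18+\frac{0.1082}{4}-\frac1{16}<0.0896 . \tag{C5}
$$

Equations (C4) and (C5) give the second bound in Eq. (12).

## Appendix D: Derivation of Eq. (15)

We use the units of Appendix C. The vectors $\mathbf c_{\alpha\gamma}$ and $\mathbf c_{\gamma'\beta}$ are orthonormal. Take $\mu_\alpha=\mu_\beta=1+x^2$ and $\mu_\gamma=\mu_{\gamma'}=x^2$. With atom 1 in $\{\alpha,\gamma\}$ and atom 2 in $\{\beta,\gamma'\}$, the Hamiltonian separates:

$$h=k_z^2+h_1(t_1)\otimes1+1\otimes h_1(t_2),\qquad h_1(t)=t^2+\tfrac14+x^2-t\sigma_z+x\sigma_x .$$

Here $t_1+\frac12$ and $t_2+\frac12$ are the components of $\mathbf k$ along the two vectors. The eigenvalues of $h_1$ are $(\rho\pm\frac12)^2$ with $\rho=\sqrt{t^2+x^2}$. For $|x|\le1/2$ their minimum is zero, so this choice is at threshold. There is no exchange term.

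The symmetry $t\to-t$, $\sigma_z\to-\sigma_z$ shows that $p(\tau)=\sqrt{\tau/\pi}\int dt\,\langle\alpha|e^{-\tau h_1}|\alpha\rangle$ is given by Eq. (16). Writing $h^{-1}=\int_0^\infty e^{-\tau h}d\tau$ in Eq. (3), we find

$$
C_{\rm th}=\frac1{2\sqrt\pi}\int_0^\infty\frac{1-p(\tau)^2}{\tau^{3/2}}\,d\tau . \tag{D1}
$$

Frullani's formula gives

$$
\int_0^\infty\frac{1-p(\tau)}{\tau^{3/2}}\,d\tau=\frac1{\sqrt\pi}\int_{-\infty}^\infty dt\,\ln\Big|1-\frac{\frac14-x^2}{t^2}\Big|=0 . \tag{D2}
$$

In both steps the order of integration may be exchanged. For $\tau<1$ the subtracted integrand is absolutely integrable, and for $\tau>1$ each term has a fixed sign.

Inserting $1-p^2=2(1-p)-(1-p)^2$ into Eq. (D1) and restoring units gives Eq. (15). For $0<|x|<1/2$ we have $p(\infty)=(1-4x^2)^{-1/2}\ne1$, so the integral is finite and positive. For $|x|=1/2$ we have $(\rho-\frac12)^2\simeq t^4$ near $t=0$. Then $p\simeq\Gamma(\frac14)\tau^{1/4}/(4\sqrt\pi)$, and the integral diverges.

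## Appendix E: Derivation of Eq. (19)

Set $L=1$ and $\mathbf q=\mathbf p-\mathbf p_0$, and assume $v<1/16$. With the parameters (18),

$$
H_{\rm 1b}=\tfrac12(q^2+v^2)-q_x\big(|\gamma\rangle\langle\gamma|-v\big)-wq_y\big(|+\rangle\langle-|+|-\rangle\langle+|\big)+|b\rangle\langle b| . \tag{E1}
$$

On the dark states $|d\rangle=\cos\theta|+\rangle-\sin\theta|\gamma\rangle$ and $|-\rangle$, Eq. (17) makes the diagonal block exactly of Rashba form:

$$\tfrac12(q^2+v^2)-v(q_x\sigma_z+q_y\sigma_x)\ \ge\ \tfrac12(q-v)^2 .$$

The bright diagonal element is at least $q^2/2-q+1\ge1/2$. The dark-bright coupling has squared norm $\sin^2\theta\,(q_x^2\cos^2\theta+w^2q_y^2)\le2vq^2$. Eliminating the bright state therefore gives

$$H_{\rm 1b}\ge\min_q\big[\tfrac12(q-v)^2-4vq^2\big]=-\frac{4v^3}{1-8v}>-8v^3 .$$

Hence $E_{\rm th}^{\rm min}>-16v^3$. By Eq. (4) and the monotonicity of $F$, we have $D_{\rm th}\le F(-16v^3,2\mathbf p_0)$.

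At this energy and momentum $h$ is positive, so

$$\langle S|h^{-1}|S\rangle=\max_\psi\big[\,2\,{\rm Re}\langle S|\psi\rangle-\langle\psi|h|\psi\rangle\,\big].$$

Put $\kappa^2=v^2+16v^3$. For $k<1$ we restrict $\psi$ to two dark atoms. The projection of $|S\rangle$ on this subspace is $\cos\theta$ times the dark singlet, which gives

$$
\langle S|h^{-1}|S\rangle\ge(1-2v)\,\mathcal G,\qquad
\mathcal G=\frac{k^2+\kappa^2}{(k^2+\kappa^2)^2-4v^2(k_x^2+k_y^2)} . \tag{E2}
$$

For $k>1$ we take $\psi\propto|S\rangle$, which gives

$$
\langle S|h^{-1}|S\rangle\ge\frac1{k^2+\kappa^2+2v}. \tag{E3}
$$

The Rashba integral is known [6]:

$$
F_R\equiv\frac1{2\pi^2}\int d\mathbf k\,\big(k^{-2}-\mathcal G\big)=\kappa-\frac v2\ln\frac{\kappa+v}{\kappa-v}. \tag{E4}
$$

The region $k>1$ contributes $O(v^2)$ to $F_R$ and, by Eq. (E3), at most $O(v)$ to $F$. For $k<1$, the factor $1-2v$ leaves a remainder $2v/k^2$, which contributes $O(v)$. Thus

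$$D_{\rm th}\le(1-2v)F_R+O(v).$$

Since $(\kappa+v)/(\kappa-v)\ge1/(4v)$, we have $F_R\le-(v/2)\ln(1/v)+O(v)$. Restoring $L$ and using $v=k_r\phi\,[1+O(\phi)]$ gives Eq. (19).
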